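\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\bit}{\mathsf{bit}}
\newcommand{\echo}{\mathsf{echo}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\emph{Step #1:}}}

\title{Iterated Dominance in Games of Incomplete Information: Complexity and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterated dominance is the usual first step in solving a game. Conitzer and Sandholm (2005) showed that in a Bayesian game it can take exponentially many rounds, and left open whether its outcome can nevertheless be computed in polynomial time. I prove that it cannot. Deciding whether a strategy survives, and deciding whether the game is dominance solvable, are $\EXP$-complete in two-player zero-sum games with two actions per player. This holds for strict and weak ex ante dominance, by pure or by mixed strategies. Moreover, the rationalizable strategies are $\EXP$-hard to approximate within a constant payoff error. I also locate the boundary of tractability. Rationalizability remains $\EXP$-complete under any two of three restrictions (independent types, private values, boundedly many actions) and is polynomial under all three. With independent types and boundedly many actions, it can be approximated within any constant error in polynomial time.
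\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian games are the basic model of auctions, bargaining, voting and other interactions with private information. One of the least demanding ways to analyze them is to delete dominated strategies repeatedly. With two players, the strategies that survive strict dominance by mixed strategies are the rationalizable ones \citep{bernheim1984,pearce1984}. When the normal form is given, linear programming finds them in polynomial time.

A Bayesian game, however, is given by a prior and a table of payoffs. A strategy specifies an action for every type, so the normal form is exponentially larger than the description of the game. \citet{conitzer2005} showed that one can still test in polynomial time whether a strategy is dominated by a mixed strategy. They also constructed three-player Bayesian games in which iterated dominance by pure strategies lasts exponentially many rounds. A long procedure may have a short cut, and they left open whether the final outcome can be computed in polynomial time.

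This paper settles the question. The problem is complete for $\EXP$, the class of problems solvable in deterministic time $2^{\mathrm{poly}(n)}$. Since $\mathsf{P}\neq\EXP$, no polynomial-time algorithm exists, and this conclusion needs no unproven hypothesis. The hard games have two players, two actions each and zero-sum payoffs. Their equilibria can therefore be computed in polynomial time \citep{koller1992}, so in this class rationalizability is provably harder than equilibrium.

\bigskip
\noindent\textbf{Overview of the Results}
\bigskip

The main result, Theorem \ref{thm:main}, says that it is $\EXP$-hard to tell two very different kinds of games apart. In both, one type profile has probability at least $0.99$. In the first kind, there are strategies that choose action 1 at this profile and survive every form of iterated dominance, in every order. In the second kind, the game is dominance solvable and both players choose action 0 at this profile. They do so even if a strategy is deleted only when some pure strategy beats it by a fixed margin $\varepsilon>0$.

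Section \ref{sec:restrictions} asks which familiar assumptions restore tractability. Table \ref{tab:summary} gives the answer for rationalizability. The lower bounds in the table hold for the other notions of dominance as well.

\begin{table}[htbp]
\centering
\caption{Rationalizability in Two-Player Bayesian Games}\label{tab:summary}
\begin{tabular}{cccl}
\toprule
Independent types & Private values & Bounded actions & Complexity\\
\midrule
yes & -- & yes & $\EXP$-complete\\
yes & yes & -- & $\EXP$-complete\\
-- & yes & yes & $\EXP$-complete\\
yes & yes & yes & polynomial\\
\bottomrule
\end{tabular}
\end{table}

\bigskip
\noindent\textbf{Overview of the Construction}
\bigskip

A strategy survives $k+1$ rounds when it can be justified by opposing strategies that survive $k$ rounds. All types of a player must be justified by the same belief. A strategy can thus hold a long string, one bit per type, and its justification can be forced to hold a related string. I let these strings encode successive positions in an exponentially long computation, so that each step of the computation takes two levels of reasoning. A strategy that needs a mixed belief requires two different justifications, which simulates universal branching.

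There are three further difficulties. First, with a constant margin, a small fraction of the types can misbehave at every level, and such errors must not accumulate over exponentially many levels. Error-correcting codes and locally checkable proofs prevent this. Second, in a zero-sum game, a type that is paid for watching another type also distorts that type's incentives. I arrange the types in a cycle of four blocks, so that the distortion vanishes along the intended justifications and cannot help to sustain a false one. Third, weak dominance exploits ties. A few additional types make every intended strategy a unique best response.

Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} gives the definitions. The main result is stated in Section \ref{sec:main}, and the hard games are built in Section \ref{sec:construction}. Section \ref{sec:restrictions} treats restricted classes of games, and Section \ref{sec:conclusion} lists open questions. All proofs are in the appendices.

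\section{Related Literature}\label{sec:lit}

The complexity of iterated dominance in the normal form has been studied by \citet{knuth1988}, \citet{gilboa1993}, \citet{conitzer2005}, \citet{brandt2011} and \citet{pauly2016}. Broadly, iterated strict dominance is polynomial, while questions about the possible orders of weak dominance are $\mathsf{NP}$-complete. For other representations, \citet{brandt2010} consider anonymous games and \citet{brenguier2014} consider infinite games on graphs. \citet{gibson2013} and \citet{ganzfried2025} delete individual actions from game trees, which keeps the remaining game compactly represented.

The closest work is \citet{conitzer2005}. Besides the two results mentioned above, they prove that dominance by a pure strategy is $\mathsf{NP}$-complete to detect in Bayesian games. I know of no stronger lower bound for the iterated problem, and of no earlier evidence against a polynomial-time algorithm for iterated strict dominance by mixed strategies. Zero-sum games whose payoffs are computed by circuits were already known to capture $\EXP$ \citep{feigenbaum1995}. There the value itself is hard to compute, whereas here payoffs are listed explicitly and the value is easy.

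Like \citet{conitzer2005}, I study \emph{ex ante} dominance, which deletes whole strategies. Interim procedures delete actions type by type and let different types hold unrelated conjectures. They stop after polynomially many deletions, and the lower bounds here do not apply to them. The distinction is discussed by \citet{fudenberg1991}, \citet{dekel2007} and \citet{battigalli2011}.

The proofs borrow several ideas. \citet{rubinstein2016} uses codes and locally checkable proofs to make equilibrium computations robust to constant errors. \citet{hirahara2024} verify encoded consecutive configurations with proofs of proximity in reconfiguration problems. The unraveling toward a default action resembles the electronic mail game of \citet{rubinstein1989}. Moving weight between the prior and the payoffs is the transformation of \citet{myerson1985}, and the approximation algorithm uses an energy-increment argument in the manner of \citet{frieze1999}.

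\section{The Model}\label{sec:model}

\subsection{Bayesian Games}

There are two players. Player $i$ has a finite set of types $\Theta_i$ and a finite set of actions $A_i$. The type profile $\theta\in\Theta=\Theta_1\times\Theta_2$ is drawn from a common prior $p$ whose marginals $p_1,p_2$ are positive. Player $i$ observes $\theta_i$, chooses $a_i$, and receives $u_i(\theta,a_1,a_2)$. The prior and the payoffs are given as explicit tables of rational numbers.

The game has \emph{independent types} if $p=p_1\times p_2$, and \emph{private values} if $u_i$ does not depend on $\theta_{-i}$. It is \emph{zero-sum} if $u_1+u_2=0$. A strategy is an element $\sigma_i$ of $\Sigma_i=A_i^{\Theta_i}$, and ex ante payoffs are
\[
U_i(\sigma_1,\sigma_2)=\sum_{\theta\in\Theta}p(\theta)\,u_i\bigl(\theta,\sigma_1(\theta_1),\sigma_2(\theta_2)\bigr).
\]
They extend linearly to mixed strategies and to beliefs over $\Sigma_{-i}$.

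\subsection{Iterated Dominance}

Let $\varepsilon\geq0$ and $Y\subseteq\Sigma_{-i}$. A mixed strategy $\mu_i$ \emph{$\varepsilon$-dominates} $\sigma_i$ on $Y$ if
\[
U_i(\mu_i,\sigma_{-i})>U_i(\sigma_i,\sigma_{-i})+\varepsilon\qquad\text{for all }\sigma_{-i}\in Y.
\]
Strict dominance is the case $\varepsilon=0$. It \emph{weakly dominates} $\sigma_i$ on $Y$ if it is at least as good against every element of $Y$ and better against some element.

\begin{definition}[Survivors]
Let $R_i^0(\varepsilon)=\Sigma_i$, and let $R_i^{k+1}(\varepsilon)$ be the set of strategies that no mixed strategy $\varepsilon$-dominates on $R_{-i}^k(\varepsilon)$. Define $P_i^k(\varepsilon)$ in the same way, allowing only pure strategies to dominate. The intersections over all $k$ are $R_i^\infty(\varepsilon)$ and $P_i^\infty(\varepsilon)$.
\end{definition}

These sets are nonempty, decrease in $k$, increase in $\varepsilon$, and satisfy $R_i^k(\varepsilon)\subseteq P_i^k(\varepsilon)$. By the minimax theorem, $R_i^{k+1}(\varepsilon)$ consists of the $\varepsilon$-best responses to beliefs on $R_{-i}^k(\varepsilon)$. Thus $R_i^\infty(0)$ is the set of \emph{rationalizable} strategies.

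I consider four \emph{notions} of dominance: strict or weak, by pure or by mixed strategies. Fix one of them. An \emph{elimination path} starts from $\Sigma_1\times\Sigma_2$. At each step it deletes some strategies that are dominated, on the opponent's current set, by a pure strategy in (or a mixture over) the player's current set. The path is \emph{complete} if nothing more can be deleted. Under strict dominance, all complete paths end at $P^\infty(0)$ or $R^\infty(0)$, according to the notion. Under weak dominance the order may matter, and the default is the \emph{simultaneous} path, which deletes all dominated strategies at every step. The two decision problems are:
\begin{itemize}
\item \textsc{Survival}: given a game and a strategy, does the strategy remain at the end?
\item \textsc{Solvability}: given a game, does exactly one strategy profile remain at the end?
\end{itemize}

Call $B_1\times B_2$ a \emph{strict best-response set} if, for each $i$, every element of $B_i$ is the unique best response in $\Sigma_i$ to some belief on $B_{-i}$. The following elementary lemma lets one reduction serve all notions and all orders.

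\begin{lemma}\label{lem:paths}
Fix any of the four notions.
\begin{enumerate}
\item No elimination path deletes an element of a strict best-response set.
\item If $P^\infty(0)$ is a single profile, every complete path ends at that profile.
\end{enumerate}
\end{lemma}
\begin{proof}Given in Appendix \ref{app:main}.\end{proof}

\section{The Complexity of Iterated Dominance}\label{sec:main}

When $A_i=\{0,1\}$, write $\mathbf0$ for the strategy that chooses 0 at every type.

\begin{theorem}\label{thm:main}
For every rational $\delta\in(0,1)$ there is $\varepsilon>0$ with the following property. For every language $L\in\EXP$, a polynomial-time algorithm maps each string $\xi$ to
\begin{itemize}
\item a zero-sum game with $A_1=A_2=\{0,1\}$, a full-support prior and payoffs in $[-1,1]$,
\item a type profile $\theta^*$ with $p(\theta^*)\geq1-\delta$, a strategy $\sigma_1^*$ with $\sigma_1^*(\theta_1^*)=1$, and an integer $K$,
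\end{itemize}
such that the following statements hold.
\begin{enumerate}
\item If $\xi\in L$, there is a strict best-response set $B_1\times B_2$ such that $\sigma_1^*\in B_1$, $|B_1|\geq2$, and some element of $B_2$ chooses 1 at $\theta_2^*$.
\item If $\xi\notin L$, then for both players $P_i^K(0)=\{\mathbf0\}$, and every element of $P_i^K(\varepsilon)$ chooses 0 at $\theta_i^*$.
\end{enumerate}
If $L\in\PSPACE$, then $K$ can be taken polynomial in the length of $\xi$.
\end{theorem}
\begin{proof}Given in Appendix \ref{app:main}, using the construction of Section \ref{sec:construction}.\end{proof}

The first case rests on unique best responses, which no notion of dominance can delete. The second uses only strict dominance by pure strategies, which is the most conservative notion. Combining the theorem with Lemma \ref{lem:paths} answers the question of \citet{conitzer2005}.

\begin{corollary}\label{cor:exp}
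The following statements hold in general, and already for zero-sum games with two actions per player.
\begin{enumerate}
\item For each of the four notions, \textsc{Survival} and \textsc{Solvability} are $\EXP$-complete. They remain $\EXP$-hard if asked about some complete path, or about every complete path.
\item For some constant $\varepsilon>0$, it is $\EXP$-hard to distinguish $\sigma_1\in R_1^\infty(0)$ from $\sigma_1\notin P_1^\infty(\varepsilon)$ when payoffs lie in $[-1,1]$.
\end{enumerate}
None of these problems has a polynomial-time algorithm.
\end{corollary}
\begin{proof}Given in Appendix \ref{app:main}.\end{proof}

Players may also reason only to a limited depth. The next corollary determines the complexity of this case. It also shows that exponentially many rounds can be needed with two players, and when mixed strategies may dominate.

\begin{corollary}\label{cor:depth}
The following statements hold for zero-sum games with two actions per player.
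\begin{enumerate}
\item With $k$ given in unary, membership in $R_1^k(0)$ and in $P_1^k(0)$ is $\PSPACE$-complete.
\item For every $n\geq1$ there is a game of size polynomial in $n$ in which $P^\infty(0)$ is a single profile but $R^{2^n}(0)$ is not.
\end{enumerate}
\end{corollary}
\begin{proof}Given in Appendix \ref{app:main}.\end{proof}

\section{Construction of the Hard Games}\label{sec:construction}

\subsection{Safety Problems and Their Encoding}

Let $\Phi(r,e,r')$ be a Boolean circuit, where $r,r'\in\{0,1\}^n$ are \emph{positions} and $e\in\{0,1\}$. A \emph{move} is a triple $v=(r,e,r')$ with $\Phi(v)=1$. At position $r$ an adversary names $e$, and one must answer with a move $(r,e,r')$. The positions from which one can answer $k$ times are given by $Z^0=\{0,1\}^n$ and
\[
Z^{k+1}=\{r:\text{ for each }e\in\{0,1\}\text{ there is a move }(r,e,r')\text{ with }r'\in Z^k\}.
\]
These sets decrease to the greatest fixed point $Z^\infty$ of the recursion. I need the following form of the standard hardness of such problems.

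\begin{lemma}\label{lem:safety}
For every $L\in\EXP$, one can compute from $\xi$ in polynomial time a circuit $\Phi$, a position $r^*$ and an integer $K_0$ such that $r^*\in Z^\infty$ if $\xi\in L$, and $Z^{K_0}=\emptyset$ if $\xi\notin L$. If $L\in\PSPACE$, then $K_0$ can be taken polynomial in the length of $\xi$.
\end{lemma}
\begin{proof}Given in Appendix \ref{app:main}.\end{proof}

The encoding uses two published results.

\begin{fact}[\citealp{justesen1972}]\label{fact:code}
There is a constant $\gamma>0$ such that, for every $n$, one can construct in time polynomial in $n$ a binary linear code with message length $n$ and relative distance at least $2\gamma$.
\end{fact}

\begin{fact}[PCPs of proximity; \citealp{bensasson2006,dinur2006}]\label{fact:pcpp}
For every constant $\beta>0$ there are constants $q_0\in\mathbb N$ and $\rho_0>0$ and a polynomial-time algorithm with the following property. Given a Boolean circuit, it outputs a nonempty list of tests. Each test is a Boolean function of at most $q_0$ bits, taken from the circuit's input and from an auxiliary proof string. For every accepted input, some proof passes all tests. If no accepted input lies within relative Hamming distance $\beta$ of a given input, then every proof fails at least a $\rho_0$ fraction of the tests on that input.
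\end{fact}

Let $E(r)\in\{0,1\}^m$ be the codeword of $r$ followed by its bitwise complement. Identify words in $\{0,1\}^m$ with subsets of $\{1,\dots,m\}$. Then
\begin{equation}\label{eq:code}
|E(r)\setminus E(r')|\geq\gamma m\qquad\text{whenever }r\neq r'.
\end{equation}
For each $e$, linear algebra gives a polynomial-size circuit that accepts exactly the pairs $(E(r),E(r'))$ for which $(r,e,r')$ is a move. Apply Fact \ref{fact:pcpp} to this circuit with $\beta=\gamma/8$.

One normalization will be useful in Section \ref{sec:restrictions}. Pad every test to $q_0$ queries and give all existing bits color 0. For each test, add $q_0$ fresh proof bits with colors $1,\dots,q_0$, and replace the test by $q_0$ new ones. The $l$-th new test checks that the fresh bits satisfy the old predicate and that the $l$-th fresh bit equals the $l$-th queried bit. If the old test passes, the fresh bits can be set to pass all the new tests. If it fails, at least one new test fails.

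Call the resulting list $\mathcal T_e$. Put $q=q_0+1$ and fix a rational $\rho$ with $0<\rho\leq\min\{\rho_0/q_0,\gamma/2\}$. Each test now reads $q$ bits of distinct colors, and:
\begin{itemize}
\item[(T1)] For every move $(r,e,r')$, some proof passes all tests in $\mathcal T_e$ on input $(E(r),E(r'))$.
\item[(T2)] If an input and a proof fail less than a $\rho$ fraction of $\mathcal T_e$, the input is within Hamming distance $\gamma m/4$ of $(E(r),E(r'))$ for some move $(r,e,r')$.
\end{itemize}

\subsection{Roles and Gains}

Each player $i$ has a set $I_i$ of \emph{roles}, which will serve as types. Assignments are written $x\in\{0,1\}^{I_1}$ and $y\in\{0,1\}^{I_2}$, and a role is \emph{on} if it is assigned 1.

The roles of player 1 record a move. They are $\old_1,\dots,\old_m$, $\new_1,\dots,\new_m$, a role $\bit$, and two disjoint sets of proof bits, one for each $e$. The tests in $\mathcal T_e$ are applied to the input $(x_{\old},x_{\new})$ and the proof bits for $e$. The $\old$ roles, $\bit$ and the proof bits form the set $F$ of \emph{free} roles. Player 1 also has two \emph{flags} $g_0,g_1$, and a \emph{hint} $f^*$ for each $f\in F$.

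Player 2 has one flag $h$, two hints $f',f''$ for each $f\in F$, and a set of \emph{reports}. A report $t$ has a weight $w_t$ and asserts the values of a few coordinates of $x$. There are two kinds.
\begin{itemize}
\item For $l=1,\dots,m$, the report $\echo_l$ has weight $1/m$ and asserts $x_{\old_l}=1$.
\item For each $e$, each $\tau\in\mathcal T_e$ and each assignment $\alpha\in\{0,1\}^q$ that passes $\tau$, the report $(e,\tau,\alpha)$ has weight $1/|\mathcal T_e|$. It asserts that $x_{\bit}=e$ and that the bits read by $\tau$ equal $\alpha$.
\end{itemize}
Let $d_t(x)$ be the number of coordinates about which $t$ is wrong. This is an affine function of $x$. The total weight of the reports is at most $W=1+2^{q+1}$. Define
\[
\eta=\frac{\rho}{5(W+4)},\qquad
S_e(y)=\frac1{|\mathcal T_e|}\sum_{\tau,\alpha}y_{(e,\tau,\alpha)}.
\]

Every role $s$ has a \emph{gain} $G_s$ from being on, which is an affine function of the opponent's assignment. The gains are listed in Table \ref{tab:gains}.

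\begin{table}[htbp]
\centering
\caption{The Gain of Each Role}\label{tab:gains}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll@{\qquad}ll}
\toprule
\multicolumn{2}{c}{Player 1}&\multicolumn{2}{c}{Player 2}\\
\midrule
$g_e$ & $S_e(y)+(1-\rho)S_{1-e}(y)-1+\frac34\rho$ & $h$ & $\eta$\\
$\new_l$ & $(\eta-1+y_{\echo_l})/m$ & report $t$ & $w_t(\eta-d_t(x))$\\
$f\in F$ & $(y_{f'}-\frac23)/|F|$ & $f'$ & $(x_{f^*}-\frac13)/|F|$\\
$f^*$ & $(y_{f''}-\frac13)/|F|$ & $f''$ & $(x_{f^*}-\frac23)/|F|$\\
\bottomrule
\end{tabular}
\end{table}

A true report earns little and a false one loses much more. Player 1 is rewarded for copying into $\new$ what player 2 reports about $\old$. The flag $g_e$ loses against truthful reports unless they describe a nearly valid move with bit $e$. Both flags gain against an even mixture of reports on a valid move with bit 0 and a valid move with bit 1.

For a polynomial, let $\|\cdot\|$ be the sum of the absolute values of its coefficients, including the constant. The gains of player 1 have total norm at most $2W+5$, and those of player 2 at most $(2q+3)W+4$. Hence
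\[
\sum_{s\in I_1\cup I_2}\|G_s\|\leq\Omega:=(2q+5)W+9 .
\]
The numbers $\gamma,q,\rho,W,\eta,\Omega$ are absolute constants.

\subsection{The Zero-Sum Game}

Let $G_{ts}$ be the coefficient of role $s$ in $G_t$, and put $\omega_s=\|G_s\|+\sum_t|G_{ts}|$. Then $0<\omega_s\leq\Omega$ and $\sum_s\omega_s\leq2\Omega$. Define penalties $\Lambda_s=\Omega+1$ for the three flags and $\Lambda_s=2\omega_s$ for all other roles. For an assignment $z'$ of either player, let $O(z')$ be the number of its flags that are off. For assignments $z$ of player $i$ and $z'$ of the opponent, set
\[
\Psi_i(z,z')=\sum_{s\in I_i}z_s\bigl[G_s(z')-\Lambda_sO(z')\bigr].
\]

The type sets are $\Theta_i=I_i\times\{0,1\}$. A strategy therefore consists of two assignments, called its \emph{blocks}: $\sigma_1=(x^0,x^1)$ and $\sigma_2=(y^0,y^1)$. Player 1 receives
\begin{equation}\label{eq:V}
V(\sigma_1,\sigma_2)=\sum_{j=0,1}\Psi_1(x^j,y^j)-\sum_{j=0,1}\Psi_2(y^j,x^{1-j}),
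\end{equation}
and player 2 receives $-V$. I call this normal-form game \emph{the game $V$}. The proof of Theorem \ref{thm:main} realizes a constant multiple of $V$ as the ex ante payoff of a Bayesian game.

Say that $x^j$ \emph{reads} $y^j$, and that $y^j$ reads $x^{1-j}$. Each block $z$ reads one opposing block, denoted $z^+$, and is read by the other, denoted $z^-$.

\begin{lemma}\label{lem:blocks}
Let $z$ be a block of either player in a strategy profile of the game $V$.
\begin{enumerate}
\item If $O(z^+)\geq1$, then turning any role of $z$ from on to off strictly raises the player's payoff. For a flag, the increase is at least 1.
\item If $O(z^+)=0$ and $z^-$ is identically zero, then turning role $s$ of $z$ from off to on changes the player's payoff by exactly $G_s(z^+)$.
\item Let $D$ be a set of roles that contains a flag which is on in $z$. Suppose that turning off all roles of $D$ in $z$ raises the player's payoff by at most $\eta$. Then $O(z^+)=0$ and $\sum_{s\in D}z_sG_s(z^+)\geq-\eta$.
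\end{enumerate}
\end{lemma}
\begin{proof}Given in Appendix \ref{app:main}.\end{proof}

I next describe the intended strategies. For a position $r$, let $X[r]$ be the set of assignments $x$ with both flags on and $x_{\new}=E(r)$. For each move $v=(r,e,r')$, fix a proof as in (T1). Let $X(v)$ consist of those $x\in X[r']$ that have $x_{\old}=E(r)$, $x_{\bit}=e$, this proof on the proof bits for $e$, and zeros on the other proof bits. The elements of $X(v)$ differ only in their hints. Let $Y(v)$ consist of the assignments $y$ in which $h$ is on, exactly the reports that are true on $X(v)$ are on, and
\[
(y_{f'},y_{f''})\in\{(0,0),(1,0),(1,1)\}\qquad\text{for every }f\in F.
\]
The \emph{$j$-lift} of an assignment is the strategy that has this assignment as block $j$ and zero as its other block.

\begin{lemma}\label{lem:complete}
The following statements hold in the game $V$ for $j=0,1$.
\begin{enumerate}
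\item For every move $v$, the $j$-lift of any $y\in Y(v)$ is the unique best response to a belief on the $(1-j)$-lifts of $X(v)$.
\item If $v_0=(r,0,r_0)$ and $v_1=(r,1,r_1)$ are moves, the $j$-lift of any $x\in X[r]$ is the unique best response to a belief on the $j$-lifts of $Y(v_0)\cup Y(v_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}Given in Appendix \ref{app:main}.\end{proof}

The converse must cover every strategy, however badly formed. Say that a block $x$ \emph{points to} $r$ if both of its flags are on and $x_{\new}$ is within Hamming distance $\gamma m/4$ of $E(r)$.

\begin{lemma}\label{lem:sound}
In the game $V$, suppose that a strategy in $P_1^{k+2}(\eta)$ has a block $x$ with both flags on. For each $e\in\{0,1\}$ there are a move $(r,e,r')$ and a strategy in $P_1^k(\eta)$ with a block that points to $r'$. If $x$ points to a position, then $r$ is that position.
\end{lemma}
\begin{proof}Given in Appendix \ref{app:main}.\end{proof}

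The radius $\gamma m/4$ is the same in the hypothesis and in the conclusion. Lemma \ref{lem:sound} can therefore be applied exponentially many times with a constant margin $\eta$.

\section{Independent Types and Private Values}\label{sec:restrictions}

The games of Theorem \ref{thm:main} have correlated types and interdependent values. Neither feature is needed for the hardness of the exact problems.

\begin{proposition}\label{prop:hard}
For each of the four notions, \textsc{Survival} and \textsc{Solvability} are $\EXP$-complete in each of the following classes:
\begin{enumerate}
\item zero-sum games with independent uniform types and two actions per player;
\item games with independent uniform types and private values;
\item games with private values and at most $M$ actions per player, for an absolute constant $M$.
\end{enumerate}
\end{proposition}
\begin{proof}Given in Appendix \ref{app:restrictions}.\end{proof}

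In the last two classes, an action carries a label that tells the opponent's payoff function what it needs to know about the type. When all three restrictions hold, a belief matters only through a vector of bounded dimension, and the problem becomes easy.

\begin{proposition}\label{prop:easy}
Fix $M$. In games with independent types, private values and at most $M$ actions per player, \textsc{Survival} and \textsc{Solvability} for strict dominance by mixed strategies are decidable in polynomial time.
\end{proposition}
\begin{proof}Given in Appendix \ref{app:restrictions}.\end{proof}

Making types independent preserves every round of elimination, but it enlarges the range of the payoffs. The constant gap of Theorem \ref{thm:main} is lost once payoffs are rescaled to $[-1,1]$. The last result shows that this loss is unavoidable.

\begin{proposition}\label{prop:approx}
Fix $M$ and $\varepsilon>0$. Consider games with independent types, at most $M$ actions per player and payoffs in $[-1,1]$. There is a polynomial-time algorithm that, given such a game and a strategy $\sigma_i$, accepts if $\sigma_i\in R_i^\infty(0)$ and rejects if $\sigma_i\notin R_i^\infty(\varepsilon)$. The same holds with $P$ in place of $R$.
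\end{proposition}
\begin{proof}Given in Appendix \ref{app:restrictions}.\end{proof}

\section{Conclusion}\label{sec:conclusion}

Ex ante iterated dominance in Bayesian games is $\EXP$-complete. Neither opposed interests, nor binary actions, nor a small constant tolerance makes it tractable. Exact rationalizability becomes polynomial when independent types, private values and boundedly many actions are imposed together, and no two of these assumptions suffice. Three questions remain.
\begin{enumerate}
\item \emph{Order of deletion:} Whether some path of weak dominance solves a Bayesian game is $\EXP$-hard by Corollary \ref{cor:exp}, and it lies in $\mathsf{NEXP}$. Is it $\mathsf{NEXP}$-complete?
\item \emph{The tractable class:} Proposition \ref{prop:easy} concerns two players and strict dominance by mixed strategies. What happens with more players, or with the other notions?
\item \emph{The size of the margin:} The constant in Theorem \ref{thm:main} is small. For which $\varepsilon$ does the approximation problem stay $\EXP$-hard?
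\end{enumerate}

\newpage
\appendix
\section{Proofs for the General Results}\label{app:main}

\subsection*{Proof of Lemma \ref{lem:paths}}

\noindent\textbf{\emph{1.}} Consider the first step that deletes an element $\sigma_i$ of a strict best-response set. All of $B_{-i}$ is still present. The dominating strategy differs from $\sigma_i$ and does at least as well against every belief on $B_{-i}$. This contradicts the uniqueness of the best response.

\medskip\noindent\textbf{\emph{2.}} Call a strategy \emph{permitted} if the notion allows it to dominate. Consider one step from $X_1\times X_2$ to $X_1'\times X_2'$, and a permitted $\mu_i$ supported on $X_i$. Among the permitted strategies on $X_i$ that do at least as well as $\mu_i$ throughout $X_{-i}$, choose one with the largest sum of payoffs against $X_{-i}$. It exists by compactness. It is supported on $X_i'$, because replacing a deleted strategy by its dominator would raise the sum.

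Now let $X_1\times X_2$ be the end of a complete path. By induction along the path, it is nonempty, and every strategy in $\Sigma_i$ is matched or bettered throughout $X_{-i}$ by a permitted strategy on $X_i$. Suppose $X_{-i}\subseteq P_{-i}^k(0)$. An element of $X_i\setminus P_i^{k+1}(0)$ would be strictly dominated on $X_{-i}$ by an element of $\Sigma_i$, hence by a permitted strategy on $X_i$. This contradicts completeness. So $X_1\times X_2\subseteq P^k(0)$ for all $k$. $\blacksquare$

\subsection*{Proof of Lemma \ref{lem:safety}}

By \citet{chandra1981}, $\EXP$ equals alternating polynomial space and $\PSPACE$ equals alternating polynomial time. Take such a machine for $L$ in which every non-halting configuration $c$ has two successors $c_0,c_1$, possibly equal. Let $c^*$ be the initial configuration on input $\xi$. Let $H$ be an upper bound on the number of configurations, or on the running time in the second case. Then $\xi\in L$ if and only if $c^*$ accepts within $H$ steps.

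Positions encode pairs $(c,l)$ with $0\leq l\leq H$, and $r^*=(c^*,H)$. The moves with bit $e$ are as follows.
\begin{itemize}
\item If $c$ is an accepting halting configuration, $(c,l)$ moves to $r^*$.
\item If $c$ is universal and $l>0$, $(c,l)$ moves to $(c_e,l-1)$.
\item If $c$ is existential and $l>0$, $(c,l)$ moves to either $(c_0,l-1)$ or $(c_1,l-1)$.
\end{itemize}
No other string has a move. A circuit for this relation can be built in polynomial time.

Suppose $\xi\in L$. The set of pairs $(c,l)$ such that $c$ accepts within $l$ steps contains $r^*$. Each of its elements has, for each $e$, a move back into the set. Hence $r^*\in Z^\infty$.

Suppose $\xi\notin L$. By induction on $l$, if $c$ does not accept within $l$ steps then $(c,l)\notin Z^{l+1}$. Thus $r^*\notin Z^{H+1}$, and no position with an accepting halting configuration lies in $Z^{H+2}$. A second induction on $l$ gives $(c,l)\notin Z^{H+2+l}$ for all $c$. Take $K_0=2H+2$. $\blacksquare$

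\subsection*{Proof of Lemma \ref{lem:blocks}}

By \eqref{eq:V}, the part of player $i$'s payoff that depends on $z$ is $\Psi_i(z,z^+)-\Psi_{-i}(z^-,z)$. It is affine in $z$, and the coefficient of $z_s$ is
\begin{equation}\tag{A.1}\label{eq:marginal}
G_s(z^+)-\Lambda_sO(z^+)-\sum_tz^-_t\bigl(G_{ts}+\Lambda_t\one\{s\text{ is a flag}\}\bigr).
\end{equation}
If $O(z^+)\geq1$, this is at most $\omega_s-\Lambda_s$, which is negative, and at most $-1$ for a flag. This proves the first statement. The second is immediate from \eqref{eq:marginal}.

For the third, sum \eqref{eq:marginal} over the roles of $D$ that are on. By hypothesis the sum is at least $-\eta$. One of these roles is a flag, so for every opposing role $t$,
\[
\sum_{s\in D}z_s\bigl(G_{ts}+\Lambda_t\one\{s\text{ is a flag}\}\bigr)\geq\Lambda_t-\|G_t\|\geq0.
\]
Dropping the terms in $z^-$ therefore gives
\[
\sum_{s\in D}z_s\bigl[G_s(z^+)-\Lambda_sO(z^+)\bigr]\geq-\eta.
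\]
If $O(z^+)\geq1$, the left side would be at most $\Omega-(\Omega+1)=-1<-\eta$. Hence $O(z^+)=0$, and the stated inequality follows. $\blacksquare$

\subsection*{Proof of Lemma \ref{lem:complete}}

In both statements, block $j$ of the responding player reads a block with all flags on and is read by a zero block. The responding player's other block reads a zero block, so by Lemma \ref{lem:blocks}(1) it is strictly optimal to turn all of its roles off. Payoffs are additive across the player's types. By Lemma \ref{lem:blocks}(2), it remains to find a belief under which each role has a positive expected gain if it is on in the given assignment, and a negative one if it is off.

\medskip\noindent\textbf{\emph{1.}} Draw $x\in X(v)$ with independent hints. Let $x_{f^*}=1$ with probability $0$, $1/2$ or $1$ according as $(y_{f'},y_{f''})$ is $(0,0)$, $(1,0)$ or $(1,1)$. Then $f'$ and $f''$ have expected gains of the required signs. The flag $h$ gains $\eta>0$. A true report gains $w_t\eta>0$, and a false one gains at most $w_t(\eta-1)<0$.

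\medskip\noindent\textbf{\emph{2.}} Draw $e$ uniformly. Then draw $y\in Y(v_e)$ with hint pairs independent across $f$ and
\[
\Pr(y_{f'}=1)=\frac23+\frac{2x_f-1}{10},\qquad
\Pr(y_{f''}=1)=\frac13+\frac{2x_{f^*}-1}{10}.
\]
The first probability exceeds the second, so these marginals can be attained on $\{(0,0),(1,0),(1,1)\}$. The roles $f$ and $f^*$ then have expected gains of the required signs.

Both moves start at $r$, so $y_{\echo_l}=E(r)_l$ with probability one. Thus $\new_l$ gains $\eta/m>0$ if $E(r)_l=1$, and $(\eta-1)/m<0$ otherwise. Finally, on $Y(v_e)$ exactly one report is on for each test in $\mathcal T_e$, and none for $\mathcal T_{1-e}$. So $S_e=1$ and $S_{1-e}=0$ there, and each flag has expected gain
\[
\frac12+\frac{1-\rho}2-1+\frac{3\rho}4=\frac\rho4>0.\qquad\blacksquare
\]

\subsection*{Proof of Lemma \ref{lem:sound}}

Let $\sigma_1\in P_1^{k+2}(\eta)$ have the block $x$, and fix $e$.

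\step{1} Consider the deviation that turns off $g_e$ and all $\new$ roles in $x$. It does not $\eta$-dominate $\sigma_1$ on $P_2^{k+1}(\eta)$, so it gains at most $\eta$ against some $\sigma_2\in P_2^{k+1}(\eta)$. Let $y$ be the block of $\sigma_2$ that $x$ reads. By Lemma \ref{lem:blocks}(3), $y_h=1$ and
\begin{equation}\tag{A.2}\label{eq:Q}
Q(y):=G_{g_e}(y)+\sum_{l\in x_{\new}}G_{\new_l}(y)\geq-\eta.
\end{equation}

\step{2} Consider the deviation from $\sigma_2$ that turns off $h$ and all reports in $y$. It gains at most $\eta$ against some $\sigma_1'\in P_1^k(\eta)$. Let $x'$ be the block of $\sigma_1'$ that $y$ reads. By Lemma \ref{lem:blocks}(3), both flags of $x'$ are on, and $\eta+\sum_ty_tw_t(\eta-d_t(x'))\geq-\eta$, where $t$ ranges over the reports. Hence
\begin{equation}\tag{A.3}\label{eq:false}
\sum_ty_tw_td_t(x')\leq(W+2)\eta.
\end{equation}

\step{3} Let $\bar y_t=\one\{d_t(x')=0\}$ be the truthful reports about $x'$. Then $y_t\leq\bar y_t+y_td_t(x')$ for every report $t$. The affine function $Q$ depends only on the reports, and the coefficient of report $t$ lies in $[0,w_t]$. So \eqref{eq:Q} and \eqref{eq:false} give $Q(\bar y)\geq-(W+3)\eta$. Writing out $Q(\bar y)$ and using $|x_{\new}|\leq m$,
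\begin{equation}\tag{A.4}\label{eq:key}
\Bigl[1-S_e(\bar y)-(1-\rho)S_{1-e}(\bar y)\Bigr]+\frac{|x_{\new}\setminus x'_{\old}|}{m}
\leq\frac{3\rho}4+(W+4)\eta<\rho.
\end{equation}

\step{4} At most one report per test is true, so $S_0(\bar y),S_1(\bar y)\leq1$. If $x'_{\bit}=1-e$, then $S_e(\bar y)=0$ and the bracket in \eqref{eq:key} is at least $\rho$, which is impossible. Hence $x'_{\bit}=e$. Then $S_{1-e}(\bar y)=0$, and the bracket is the fraction of $\mathcal T_e$ that $x'$ fails. Both terms on the left of \eqref{eq:key} are nonnegative, so both are below $\rho$.

By (T2), there is a move $(r,e,r')$ such that $(x'_{\old},x'_{\new})$ is within distance $\gamma m/4$ of $(E(r),E(r'))$. In particular, $x'$ points to $r'$. If $x$ points to $\bar r$, then
\[
|E(\bar r)\setminus E(r)|\leq|E(\bar r)\setminus x_{\new}|+|x_{\new}\setminus x'_{\old}|+|x'_{\old}\setminus E(r)|
<\frac{\gamma m}4+\rho m+\frac{\gamma m}4\leq\gamma m,
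\]
and \eqref{eq:code} gives $\bar r=r$. $\blacksquare$

\subsection*{Proof of Theorem \ref{thm:main}}

Take $\Phi,r^*,K_0$ from Lemma \ref{lem:safety} and construct $V$. Let $\theta_1^*=(g_0,0)$, $\theta_2^*=(h,0)$ and $K=2K_0+4$. Let $\sigma_1^*$ be the $0$-lift of the element of $X[r^*]$ whose free roles and hints are all off. Steps 1 and 2 concern the game $V$.

\step{1} Suppose $\xi\in L$, so that $r^*\in Z^\infty$. Let $B_1$ consist of both lifts of all elements of $X[r]$, for $r\in Z^\infty$. Let $B_2$ consist of both lifts of all elements of $Y(v)$, for moves $v=(r,e,r')$ with $r'\in Z^\infty$.

For such a move, $X(v)\subseteq X[r']$. So by Lemma \ref{lem:complete}(1), every element of $B_2$ is the unique best response to a belief on $B_1$. Every $r\in Z^\infty$ has a move into $Z^\infty$ for each bit. So by Lemma \ref{lem:complete}(2), every element of $B_1$ is the unique best response to a belief on $B_2$. The set $B_1$ contains $\sigma_1^*$ and the corresponding $1$-lift. The set $B_2$ contains a $0$-lift, which chooses 1 at $\theta_2^*$.

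\step{2} Suppose $\xi\notin L$, so that $Z^{K_0}=\emptyset$. By Lemma \ref{lem:sound} and induction on $k$, if a strategy in $P_1^{2k}(\eta)$ has a block that points to $r$, then $r\in Z^k$. Hence no block of a strategy in $P_1^{2K_0}(\eta)$ points to any position. By Lemma \ref{lem:sound} again, every block of every strategy in $P_1^{2K_0+2}(\eta)$ has a flag that is off. The same is true of the subset $P_1^{2K_0+2}(0)$.

Lemma \ref{lem:blocks}(1) now gives $P_2^{2K_0+3}(0)=\{\mathbf0\}$. Since $\eta<1$, it also shows that all flags are off in every element of $P_2^{2K_0+3}(\eta)$. One more application gives $P_1^K(0)=\{\mathbf0\}$, and shows that all flags are off in every element of $P_1^K(\eta)$. In particular, every element of $P_i^K(\eta)$ chooses 0 at $\theta_i^*$.

\step{3} It remains to realize $V$ as a Bayesian game. As a polynomial in the variables $\sigma_1(\theta_1)$ and $\sigma_2(\theta_2)$, it has no constant term, and each monomial contains at most one variable of each player. Since $\sum_s\Lambda_s\leq4\Omega+3(\Omega+1)$ and $\|O\|\leq4$,
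\[
0<\|V\|\leq2\bigl(\Omega+4(7\Omega+3)\bigr)=:N.
\]
Assign each monomial to a type profile $\theta$ that contains its variables. This gives
\[
V(\sigma_1,\sigma_2)=\sum_\theta V_\theta\bigl(\sigma_1(\theta_1),\sigma_2(\theta_2)\bigr),\qquad\sum_\theta\|V_\theta\|=\|V\|.
\]
Put $\kappa=\delta/(2N)$ and define
\[
p(\theta)=(1-\delta)\one\{\theta=\theta^*\}+\frac{\delta\|V_\theta\|}{2\|V\|}+\frac{\delta}{2|\Theta|},\qquad
u_1(\theta,a)=-u_2(\theta,a)=\frac{\kappa V_\theta(a)}{p(\theta)}.
\]
Then $p$ is a full-support prior, $|u_i|\leq2\kappa\|V\|/\delta\leq1$, and $U_1=\kappa V$. All entries are rational and computable in polynomial time. Steps 1 and 2 give the theorem with $\varepsilon=\kappa\eta$, which depends only on $\delta$. $\blacksquare$

\subsection*{Proof of Corollary \ref{cor:exp}}

The normal form has exponential size, and the simultaneous path has at most $|\Sigma_1|+|\Sigma_2|$ steps. Each dominance test is a direct comparison or a linear program of exponential size. Both problems are therefore in $\EXP$.

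Apply Theorem \ref{thm:main} and Lemma \ref{lem:paths}. If $\xi\in L$, every complete path retains $\sigma_1^*$ and at least two profiles. If $\xi\notin L$, every complete path ends at $(\mathbf0,\mathbf0)$ and so deletes $\sigma_1^*$. Since $\EXP$ is closed under complement, the first statement follows. For the second, $\sigma_1^*\in R_1^\infty(0)$ if $\xi\in L$, and $\sigma_1^*\notin P_1^\infty(\varepsilon)$ otherwise. The last assertion follows from the time hierarchy theorem. $\blacksquare$

\subsection*{Proof of Corollary \ref{cor:depth}}

\noindent\textbf{\emph{1.}} Hardness follows from the last sentence of Theorem \ref{thm:main}, with $k=K$ and the strategy $\sigma_1^*$. For membership it suffices to give alternating polynomial-time algorithms.

We have $\sigma_i\in P_i^{k+1}(0)$ if and only if, for every $\sigma_i'$, there is $\sigma_{-i}\in P_{-i}^k(0)$ against which $\sigma_i$ does at least as well as $\sigma_i'$. This recursion is such an algorithm.

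For $R$, a belief matters only through the probability of each action at each opposing type. By Carath\'eodory's theorem, its support can be taken to have at most $|\Theta_{-i}||A_{-i}|+1$ elements. Guess the support. Check by a linear program that some belief on it makes $\sigma_i$ optimal type by type. Then choose an element of the support universally and verify that it lies in $R_{-i}^k(0)$.

\medskip\noindent\textbf{\emph{2.}} Read positions as integers in $\{0,\dots,2^n-1\}$, and let the moves be $(r,e,r-1)$ for $r\geq1$. Then $Z^k=\{r:r\geq k\}$. As $Z^{2^n}=\emptyset$, Steps 2 and 3 of the proof of Theorem \ref{thm:main} give a Bayesian game with $P^\infty(0)=\{(\mathbf0,\mathbf0)\}$. By Lemma \ref{lem:complete} and induction on $k$, both lifts of every element of $X[r]$ lie in $R_1^{2k}(0)$ whenever $r\in Z^k$. Take $r=k=2^{n-1}$. $\blacksquare$

\section{Proofs for Independent Types and Private Values}\label{app:restrictions}

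\subsection*{Proof of Proposition \ref{prop:hard}}

Membership in $\EXP$ is part of Corollary \ref{cor:exp}.

\step{1} In the game of Theorem \ref{thm:main}, replace the prior by the uniform one and $u_i(\theta,a)$ by $|\Theta|p(\theta)u_i(\theta,a)$, as in \citet{myerson1985}. Ex ante payoffs do not change. This proves hardness for the first class.

\step{2} For the other classes, write
\[
V=\sum_\theta C_\theta\,\sigma_1(\theta_1)\sigma_2(\theta_2)+\sum_{\theta_1}c_1(\theta_1)\sigma_1(\theta_1)-\sum_{\theta_2}c_2(\theta_2)\sigma_2(\theta_2).
\]
Suppose we have label maps $\chi_i:\Theta_i\to\mathcal L_i$, a prior $p'$ with positive marginals, and a function $\phi$ on $\mathcal L_1\times\mathcal L_2$ such that
\begin{equation}\tag{B.1}\label{eq:labels}
C_\theta=p'(\theta)\,\phi\bigl(\chi_1(\theta_1),\chi_2(\theta_2)\bigr)\qquad\text{for all }\theta.
\end{equation}
Consider the private-values game with prior $p'$ and actions $(\ell_i,a_i)\in\mathcal L_i\times\{0,1\}$, in which player $i$ receives
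\[
(-1)^{i-1}\phi(\ell_1,\ell_2)a_1a_2+\frac{c_i(\theta_i)}{p_i'(\theta_i)}a_i-\bigl(2\max|\phi|+1\bigr)\one\{\ell_i\neq\chi_i(\theta_i)\}.
\]
A strategy that uses a wrong label is strictly dominated, on all opposing strategies, by the pure strategy that corrects its labels. Identify the correctly labeled strategies with the strategies of $V$. On them, player $i$'s ex ante payoff is $(-1)^{i-1}V$ plus a term that depends only on the opponent's strategy.

Strict best-response sets of $V$ thus remain strict best-response sets. By induction on $k$, the set $P^{k+1}(0)$ of the new game is contained in the set $P^k(0)$ of $V$. Hardness follows as in Corollary \ref{cor:exp}.

\step{3} For the second class, take $\chi_i$ to be the identity, $p'$ uniform, and $\phi(\theta)=|\Theta|C_\theta$.

\step{4} For the third class, let $\bar C=\sum_\theta|C_\theta|$ and $p'(\theta)=|C_\theta|/\bar C$. The marginals are positive, because every type has a nonzero coefficient with a flag of the block that it reads.

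The input and proof bits already have colors in $\{0,\dots,q-1\}$. Give the hints $f^*$ color 0, give $\bit$ a color of its own, and give the two flags $g_0,g_1$ one further color. Let $\chi_1(s,j)$ consist of $j$ and the color of $s$. There are $2(q+2)$ such labels.

Fix $\theta_2=(t,j)$. Its coefficient with $(s,j)$ is $G_{st}+\Lambda_s\one\{t=h\}$, which is nonnegative by Table \ref{tab:gains}. Its coefficient with $(s,1-j)$ is $-\Lambda_t$ if $s$ is a flag and $-G_{ts}$ otherwise. Moreover, $G_t$ involves at most one role of each color. Hence the nonzero coefficients between $\theta_2$ and the types with a given label all have the same sign.

Let $\chi_2(\theta_2):\mathcal L_1\to\{-1,1\}$ record these signs, with the value $1$ where there is no nonzero coefficient. Then \eqref{eq:labels} holds with $\phi(\ell_1,\ell_2)=\bar C\,\ell_2(\ell_1)$, and both label sets have bounded size. $\blacksquare$

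\subsection*{Proof of Proposition \ref{prop:easy}}

Let $\pi(\sigma_i)\in\Delta(A_i)$ be the distribution of actions induced by $\sigma_i$ and $p_i$. Let $\Pi_i^k$ be the convex hull of $\pi(R_i^k(0))$, so that $\Pi_i^0=\Delta(A_i)$. With independent types and private values, a belief of player $i$ matters only through the distribution $\zeta\in\Delta(A_{-i})$ that it induces. Beliefs on $R_{-i}^k(0)$ induce exactly the points of $\Pi_{-i}^k$.

For each type of player $i$ and each pair of actions, the payoff difference is linear in $\zeta$. The sign patterns of these functions, with zero as a possible sign, divide $\Delta(A_{-i})$ into cells. The dimension is bounded, so there are polynomially many cells. They can be listed by linear programming, adding one function at a time. On a cell $c$, each type has a fixed set of optimal actions. Let $\mathrm{BR}(c)\subseteq\Sigma_i$ be the product of these sets. Then
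\[
R_i^{k+1}(0)=\bigcup\bigl\{\mathrm{BR}(c):c\cap\Pi_{-i}^k\neq\emptyset\bigr\}.
\]

Any linear function on $\Delta(A_i)$ is maximized over $\pi(\mathrm{BR}(c))$ by ranking the actions according to its coefficients and letting every type take its highest-ranked optimal action. So the convex hull of $\pi(\mathrm{BR}(c))$ is generated by at most $M!$ explicit points, one for each ranking. Consequently each $\Pi_i^{k+1}$ is the convex hull of part of a fixed list of polynomially many points, and linear programming decides whether it meets a given cell.

The families of retained cells decrease with $k$, so they stabilize after polynomially many rounds. The final families express each $R_i^\infty(0)$ as a union of polynomially many explicit product sets, from which both questions are answered directly. $\blacksquare$

\subsection*{Proof of Proposition \ref{prop:approx}}

Assume without loss that $\varepsilon\leq1$ is rational, and put $\lambda=\varepsilon/(8M)$.

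\step{1} Fix $u\in\{u_1,u_2\}$, with ex ante payoff $U$. View $u$ as a matrix with rows $(\theta_1,a_1)$ and columns $t=(\theta_2,a_2)$, and write $u^t$ for column $t$. The row weights $p_1(\theta_1)/|A_1|$ define an inner product and a norm $\|\cdot\|_2$. The column weights $p_2(\theta_2)/|A_2|$ define an expectation $\mathbb E_t$. Represent $\sigma_i$ by the function $\varphi_i(\theta_i,a_i)=|A_i|\one\{\sigma_i(\theta_i)=a_i\}$. By independence,
\[
U(\sigma_1,\sigma_2)=\mathbb E_t\bigl[\varphi_2(t)\langle\varphi_1,u^t\rangle\bigr],\qquad
\|\varphi_1\|_2^2\leq M,\qquad\mathbb E_t\varphi_2(t)^2\leq M,\qquad\mathbb E_t\varphi_2(t)=1.
\]

Build a list of orthogonal vectors, starting from the empty list. Let $b_t$ be the component of $u^t$ orthogonal to the current list, so that $\|b_t\|_2\leq1$. As long as some column $t_0$ satisfies $\mathbb E_t\langle b_{t_0},b_t\rangle^2>\lambda^4$, append $f=b_{t_0}$. Such an $f$ has $\lambda^2<\|f\|_2\leq1$, and appending it lowers $\mathbb E_t\|b_t\|_2^2$ by more than $\lambda^4$. So there are at most $\lambda^{-4}$ steps, and they take polynomial time in exact rational arithmetic. At the end, the Cauchy--Schwarz inequality gives
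\[
\bigl\|\mathbb E_t\varphi_2(t)b_t\bigr\|_2^2=\mathbb E_{t,t'}\bigl[\varphi_2(t)\varphi_2(t')\langle b_t,b_{t'}\rangle\bigr]
\leq M\bigl(\mathbb E_{t,t'}\langle b_t,b_{t'}\rangle^2\bigr)^{1/2}\leq M\lambda^2.
\]
Hence $U$ is everywhere within $M\lambda=\varepsilon/8$ of
\begin{equation}\tag{B.2}\label{eq:rank}
\sum_{f}\langle\varphi_1,f\rangle\cdot\frac{\mathbb E_t[\varphi_2(t)\langle u^t,f\rangle]}{\|f\|_2^2}.
\end{equation}

\step{2} Each factor in \eqref{eq:rank} is a sum with one term for each type of one player, and that term depends only on the type's action. All partial sums are bounded in absolute value by $\max\{\sqrt M,\lambda^{-2}\}=\lambda^{-2}$. Round each term of player $i$ to a multiple of $\nu/|\Theta_i|$, where $\nu>0$ is a rational constant with $\lambda^{-4}(2\lambda^{-2}\nu+\nu^2)\leq\varepsilon/8$. Each factor moves by at most $\nu$, so \eqref{eq:rank} moves by at most $\varepsilon/8$.

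Do this for both $u_1$ and $u_2$. Call the vector of all rounded factors of $\sigma_i$ its \emph{signature}. We obtain payoffs $\tilde U_i$ that depend only on the signatures and satisfy $|\tilde U_i-U_i|\leq\varepsilon/4$. Signatures and their partial sums lie on a grid of mesh $\nu/|\Theta_i|$ in a box of bounded size and dimension. Adding one type at a time therefore lists all attainable signatures in polynomial time.

\step{3} Run iterated $(\varepsilon/2)$-dominance in the polynomial-size game on signatures, and accept $\sigma_i$ if its signature survives. Strategies with the same signature are duplicates under $\tilde U$. So the accepted strategies form the set $\tilde R_i^\infty(\varepsilon/2)$ of the game with payoffs $\tilde U$. Passing between $U$ and $\tilde U$ changes any payoff difference by at most $\varepsilon/2$, and dominance on a set implies dominance on its subsets. Induction on $k$ gives
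\[
R_i^k(0)\subseteq\tilde R_i^k(\varepsilon/2)\subseteq R_i^k(\varepsilon).
\]
The argument for $P$ is identical. $\blacksquare$

\end{document}
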